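# Hyperproperties of Recursive Programs without Stack Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking pushdown systems against HyperLTL is undecidable. Existing decision procedures therefore compare only executions whose call stacks move together, and they are inexact when the attacker cannot see the stack. We show that programs that never refuse an input can be verified exactly, with no condition on their stacks. Observational determinism and noninterference are decidable for such programs, under any ω-regular policy on inputs. We also determine how far this extends. Fix a relation between two output sequences that is a Boolean combination of regular safety properties. Model checking against it is decidable if and only if the relation is *rectangular*, that is, whenever it contains three corners of a rectangle it contains the fourth. For example, termination-sensitive noninterference is decidable, while the weaker termination-insensitive property is not. The former is polynomial-time equivalent to language equivalence of deterministic pushdown automata.

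## 1 Introduction

Information-flow requirements compare executions. Noninterference [7], for instance, asks that two executions with the same public inputs produce the same public outputs. HyperLTL [4] expresses such requirements, and can be model checked on finite-state systems. Recursive programs are modeled by pushdown systems, where model checking is undecidable [14]. The obstacle is that two executions have two stacks.

Bajwa, Zhang, Chadha and Viswanathan [1] avoid this obstacle by comparing only executions that push and pop at the same times. Their *stack-aware* logic is exact when the attacker observes the stack. Otherwise it is one-sided: it can refute observational determinism but not prove it, and it can prove noninference but not refute it. We ask which properties can be decided when the two stacks are unrelated.

**Our contributions.** We consider *receptive* programs, which can react to every input at every step. This is the usual assumption on reactive systems. The programs may be nondeterministic and may use their stacks freely. A specification has the form
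$$\forall\pi.\forall\pi'.\ \alpha\rightarrow\gamma,$$
where $\alpha$ is any ω-regular condition on the two input sequences and $\gamma$ is a Boolean combination of regular safety conditions on inputs and outputs.

We prove that model checking is decidable whenever $\gamma$ relates the two outputs in a rectangular way (Theorem 3). Rectangularity is itself decidable. This gives exact procedures for observational determinism and noninterference. We also decide intransitive noninterference and, for programs whose choices are revealed by their outputs, generalized and probabilistic noninterference (Corollary 1).

We then show that rectangularity is the exact boundary (Theorem 4). For a fixed output relation of the above kind there are three cases. A Cartesian product can be checked in polynomial time. Every other rectangular relation is decidable, and is at least as hard as equivalence of deterministic pushdown automata (DPDA). Every remaining relation is undecidable. Finally, neither receptiveness nor the restriction on liveness can be dropped (Theorem 5).

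The procedure is a reduction to Sénizergues' theorem that DPDA equivalence is decidable [18]. It never forms a product of two executions. Each execution is compared with a reference pair of outputs supplied as extra input, and rectangularity ensures that the specification holds exactly when the two comparisons always agree.

**Related work.** Pommellet and Touili [14] treat fragments of HyperLTL by approximation. Alignment of the stacks underlies the results of [1], of Gutsfeld, Müller-Olm and Ohrem [8], and of Keskin, Meyer and van der Wall [9]. The recent logics of Kuske, Winter and Zimmermann [10] cover stack-aware HyperLTL, and also the case where only the first quantified trace comes from a visibly pushdown system. None of these decides properties of two unrelated stacks. They do allow quantifier alternation, which we do not. D'Souza and Raghavendra [5] show that many possibilistic information-flow properties are undecidable for pushdown systems.

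Chrétien, Cortier and Delaune [3] used DPDA equivalence to decide trace equivalence for a class of cryptographic protocols. Löding and Repke [11] reduced equivalence of weak deterministic pushdown ω-automata to DPDA equivalence. Our Lemma 2 extends their result to an arbitrary ω-regular domain, using Hausdorff's classical difference construction. Rectangular relations are Riguet's difunctional relations [15]. They include the partial equivalence relations with which Sabelfeld and Sands [17] model information flow.

## 2 Motivation

**Security properties.** Suppose that at each step a program reads a secret input $h$ and a public input $l$, and emits a public output $o$. A program that stops responding is modeled as emitting $\uparrow$ forever. Write $\mathsf W$ for weak until, and consider
$$\begin{aligned}
\mathsf{OD}&=\forall\pi.\forall\pi'.\ (l_\pi=l_{\pi'})\rightarrow \mathsf G(o_\pi=o_{\pi'}),\\
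\mathsf{TSNI}&=\forall\pi.\forall\pi'.\ \mathsf G(l_\pi=l_{\pi'})\rightarrow \mathsf G(o_\pi=o_{\pi'}),\\
\mathsf{TINI}&=\forall\pi.\forall\pi'.\ \mathsf G(l_\pi=l_{\pi'})\rightarrow \big((o_\pi=o_{\pi'})\ \mathsf W\ (o_\pi={\uparrow}\vee o_{\pi'}={\uparrow})\big).
\end{aligned}$$
These are observational determinism and the termination-sensitive and termination-insensitive forms of noninterference.

*Noninference* asks that every trace have a counterpart with the same public inputs and outputs whose secret input is a fixed dummy value. *Generalized noninterference* asks that, for any two traces, some trace have the secret inputs of the first and the public inputs and outputs of the second.

**Why alignment is not enough.**

*Example 1.* A program reads brackets from its public input and reports after each one whether the nesting depth is zero. A secret bit selects one of two implementations. The first pushes a frame for every opening bracket. The second pushes one for every two levels and keeps the parity in a variable. The program is secure. However, once an opening bracket occurs, executions with different secrets have different stack access patterns. The stack-aware proof of noninference therefore fails.

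Now let the second implementation wrongly report zero at depth two. The program leaks its secret, but no two aligned executions expose the leak. The stack-aware version of $\mathsf{TSNI}$ holds.

**Why some properties are harder than others.**

*Example 2.* Under $\mathsf{TINI}$, the output $\uparrow^\omega$ is compatible with every output. Each execution can therefore run its own test on the public input, and stop if the test fails. A violation then signals that both tests succeeded, which encodes the intersection of two context-free languages. Under $\mathsf{TSNI}$ this is impossible, because one execution stopping alone is already a violation. Rectangularity, defined next, excludes this kind of encoding.

## 3 Rectangular Hyperproperties

**Strings.** All alphabets are finite. We identify a tuple of infinite words with a word over the product alphabet. For $K\subseteq\Sigma^\omega$, let $\mathsf{Pre}(K)$ be the set of finite prefixes of words in $K$.

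### 3.1 Reactive Pushdown Systems

**Definition 1.** A *reactive pushdown system* $\mathcal P$ over inputs $I$ and outputs $O$ has finitely many control states, an initial state, and a finite stack alphabet $\Gamma$. Its stack initially holds a bottom marker, which is never removed. A *head* is a pair $(q,X)$ of a state and a top stack symbol. The system has finitely many rules, each of which replaces $X$ by a word $\beta\in\Gamma^*$:
$$(q,X)\xrightarrow{i/o}(q',\beta)\quad\text{(visible)},\qquad (q,X)\rightarrow(q',\beta)\quad\text{(silent)}.$$
We require the following.

1. A head with a silent rule has no other rule, and there is no infinite sequence of silent steps.
2. (*Receptiveness.*) Every other head, called *stable*, has at least one visible rule for each $i\in I$.

A *trace* is the label $(x,y)\in I^\omega\times O^\omega$ of an infinite run from the initial configuration. The system is *deterministic* if each stable head has exactly one rule per input. It is *output-determined* if each stable head has at most one rule per label $i/o$. It is *real-time* if it has no silent rules.

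The pushdown systems of [1] become real-time systems once their labels are moved onto transitions. Receptiveness is the only additional requirement on them.

By receptiveness, every input sequence has a trace. Receptiveness also lets us treat nondeterminism as input. Choose a sufficiently large alphabet $C$. For each stable head and input, fix a surjection from $C$ onto the available rules. This gives a deterministic system $\widehat{\mathcal P}$ over inputs $I\times C$ whose traces project onto exactly the traces of $\mathcal P$.

### 3.2 Specifications

An *obligation* language [12] is a Boolean combination of ω-regular safety languages. We represent it by a complete deterministic finite automaton whose states have natural-number *ranks* that never increase along a transition. A word is accepted if the rank on its run settles at an even value.

To obtain such an automaton, take the product of the safety automata. Give a state rank $2n+e$, where $n$ counts the components that have not yet rejected. Take $e=0$ if the Boolean combination holds for the current verdicts, and $e=1$ otherwise.

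**Definition 2.** A *specification* $(R,G)$ consists of an ω-regular *policy* $R\subseteq I^\omega\times I^\omega$ and an obligation *guarantee* $G\subseteq(I^\omega\times O^\omega)^2$. Put
$$G_{x,x'}=\{(y,y')\mid (x,y,x',y')\in G\}.$$
We write $\mathcal P\models(R,G)$ if $(y,y')\in G_{x,x'}$ for all traces $(x,y)$ and $(x',y')$ of $\mathcal P$ with $(x,x')\in R$.

This is the ordinary HyperLTL semantics of $\forall\pi.\forall\pi'.\ \alpha\rightarrow\gamma$.

**Definition 3.** A binary relation $S$ is *rectangular* if
$$(y,z),\ (y',z),\ (y',z')\in S\quad\text{implies}\quad(y,z')\in S.$$
A specification is *rectangular* if $G_{x,x'}$ is rectangular for every $(x,x')\in R$.

Equivalence relations are rectangular. So is every relation of the form $f(y)=g(z)$. In particular, $\mathsf{OD}$ and $\mathsf{TSNI}$ are rectangular specifications. So is the declassification requirement that outputs agree up to and including the first public release event. Rectangularity of a specification is a sentence of Büchi's monadic second-order theory of ω-words, and is therefore decidable.

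## 4 A Decision Procedure for Rectangular Specifications

We first state the results on pushdown automata that we use. We then reduce model checking to a comparison of two machines with one stack each.

### 4.1 Results on Pushdown Automata

**Theorem 1 ([18,19]).** It is decidable whether two DPDAs accept the same language of finite words. It is also decidable whether two deterministic pushdown transducers compute the same partial function from finite words to finite words.

A set of configurations is *regular* if, for each control state, the stack contents occurring with it form a regular language.

**Theorem 2 ([2,6]).** Whether a pushdown system has a trace accepted by a given Büchi automaton is decidable in polynomial time. The set of configurations satisfying a given CTL\* formula over control states is effectively regular.

### 4.2 The Algorithm

The first lemma turns a condition on two outputs into an agreement between two conditions on one output each.

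**Lemma 1.** Let $S$ be rectangular, and let $a$ be in the domain of $S$. Then $(a,b)\in S$ if and only if
$$(a,z)\in S\iff(y,b)\in S\qquad\text{for all }(y,z)\in S.$$

*Proof.* Suppose $(a,b)\in S$ and $(y,z)\in S$. If $(a,z)\in S$, rectangularity applied to $(y,z),(a,z),(a,b)$ gives $(y,b)\in S$. If $(y,b)\in S$, rectangularity applied to $(a,b),(y,b),(y,z)$ gives $(a,z)\in S$.

Conversely, choose $z$ with $(a,z)\in S$ and take $y=a$. The displayed equivalence gives $(a,b)\in S$. ∎

A *monitor* over $\Sigma$ is a deterministic reactive pushdown system with inputs $\Sigma$ whose control states have ranks that no rule increases. Its outputs are ignored. Its language $\mathcal L(M)\subseteq\Sigma^\omega$ consists of the words on which the rank settles at an even value.

**Lemma 2.** Given monitors $M_1,M_2$ over $\Sigma$ and an ω-regular set $D\subseteq\Sigma^\omega$, it is decidable whether $\mathcal L(M_1)\cap D=\mathcal L(M_2)\cap D$.

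*Proof (Sketch).* Equivalent monitors may assign unrelated ranks to the same prefix, so their ranks cannot be compared directly. We instead write $\mathcal L(M)\cap D$ as a canonical alternating difference of closed subsets of $D$. The ranks bound the number of sets needed, and the prefixes of each set are accepted by a DPDA. Theorem 1 compares these DPDAs. The full proof is in Appendix A. ∎

**Theorem 3.** Given a reactive pushdown system $\mathcal P$ and a rectangular specification $(R,G)$, it is decidable whether $\mathcal P\models(R,G)$.

*Proof.* Let $\Sigma=(I\times C)^2\times O^2$. For a word $w=(x,c,x',c',y,z)\in\Sigma^\omega$, let $a(w)$ and $b(w)$ be the outputs of $\widehat{\mathcal P}$ on $(x,c)$ and $(x',c')$. Define
$$\begin{aligned}
D&=\{w\mid (x,x')\in R\text{ and }(y,z)\in G_{x,x'}\},\\
N_1&=\{w\mid (a(w),z)\in G_{x,x'}\},\\
N_2&=\{w\mid (y,b(w))\in G_{x,x'}\}.
\end{aligned}$$
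The set $D$ is ω-regular. The set $N_1$ is the language of a monitor that simulates $\widehat{\mathcal P}$ on $(x,c)$ and runs the automaton for $G$ on $(x,a(w),x',z)$ in its finite control. Its ranks are those of the automaton for $G$. Symmetrically, $N_2$ is the language of a monitor.

The algorithm performs two tests.

1. For every trace $(x,a)$ and every $x'$ with $(x,x')\in R$, the word $a$ is in the domain of $G_{x,x'}$.
2. $N_1\cap D=N_2\cap D$.

Since ω-regular languages are effectively closed under projection and complement, the first test is an ω-regular property of single traces. It is decidable by Theorem 2. The second test is decidable by Lemma 2.

Suppose $\mathcal P\models(R,G)$. The first test succeeds because every $x'$ has a trace. For $w\in D$ we have $(a(w),b(w))\in G_{x,x'}$, so Lemma 1 gives $w\in N_1\iff w\in N_2$. Thus the second test succeeds.

Conversely, suppose both tests succeed. Let $(x,a)$ and $(x',b)$ be traces with $(x,x')\in R$, produced by choice sequences $c$ and $c'$. By the first test, $a$ is in the domain of $G_{x,x'}$. For each $(y,z)\in G_{x,x'}$, the word $(x,c,x',c',y,z)$ belongs to $D$. The second test therefore supplies the equivalence in Lemma 1, and $(a,b)\in G_{x,x'}$ follows. ∎

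The following corollary collects the applications. Its last item uses the transducer part of Theorem 1, and allows outputs to appear at different times in the two executions. The proofs are in Appendix B.

**Corollary 1.** The following are decidable for reactive pushdown systems.

1. $\mathsf{OD}$ and $\mathsf{TSNI}$, and noninference for deterministic systems.
2. Generalized noninterference for output-determined systems.
3. Probabilistic noninterference for output-determined systems. Here the rules for each stable head and input carry positive rational probabilities summing to one. For each finite input sequence, the distribution of the output sequence must depend only on the public inputs.
4. Given a rational relation $R\subseteq I^*\times I^*$ and a morphism $\eta:O^*\to Y^*$, whether $\eta(y)=\eta(y')$ for all labels $(x,y),(x',y')$ of finite runs with $(x,x')\in R$. This includes Rushby's intransitive noninterference [16].

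## 5 Lower Bounds

We now fix the required relation between outputs and let the program and the policy vary. As usual, we allow the program to work for several steps between observations.

Fix $S\subseteq O^\omega\times O^\omega$. An instance of $\mathsf{MC}(S)$ consists of a reactive pushdown system with outputs $O$, a set of input letters called *ticks*, and a Büchi automaton for a policy $R$. Inputs related by $R$ must have infinitely many ticks, at the same positions. The *observation* of a trace is the sequence of its outputs at ticks. The question is whether any two traces with $R$-related inputs have $S$-related observations.

**Theorem 4.** Let $S$ be an obligation relation.

1. If $S$ is a Cartesian product, then $\mathsf{MC}(S)$ is decidable in polynomial time.
2. If $S$ is rectangular but not a product, then $\mathsf{MC}(S)$ is decidable, and DPDA equivalence reduces to it in polynomial time.
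3. If $S$ is not rectangular, then $\mathsf{MC}(S)$ is undecidable, even for deterministic real-time systems and a fixed LTL policy.

Part 3 holds for every ω-regular $S$.

*Proof.* **Upper bounds.** Let $S=Y\times Z$, where $Y$ and $Z$ are its projections. Every input has a trace, so the requirement splits in two. Traces with input in the domain of $R$ must have observation in $Y$, and traces with input in the range of $R$ must have observation in $Z$. As $Y$ and $Z$ are fixed, Theorem 2 checks both conditions in polynomial time.

For rectangular $S$, define a guarantee by advancing the automaton for $S$ only at ticks. For related inputs, $G_{x,x'}$ is the preimage of $S$ under the observation maps, and so is rectangular. Theorem 3 applies.

**A system that runs one of two tests.** A *recognizer* is a deterministic reactive pushdown system over inputs $\{a,b\}$ with a set of accepting stable heads. It accepts $w$ if the stable head reached after $w$ is accepting.

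The usual DPDA normalization produces a recognizer in polynomial time. Encode the alphabet in binary, add a bottom marker, and redirect blocked or silently diverging heads to a rejecting sink. Record in the control state whether a final state has occurred since the last input letter.

Disjointness is undecidable for real-time recognizers. Indeed, for a morphism $g$ consider
$$\{\,i_n\cdots i_1\,\$\,g(i_1)\cdots g(i_n)\mid n\ge1\,\}.$$
This language is recognized in real time by pushing $g(i)$ on reading $i$, and matching the stack against the input after $\$$. A fixed-length binary encoding preserves this property. The languages of two morphisms intersect exactly when the corresponding instance of Post's correspondence problem has a solution.

Take recognizers for $L_1,L_2\subseteq\{a,b\}^*$ and ultimately periodic words $y_0,y_1,z_0,z_1\in O^\omega$. We build a deterministic system $\mathcal T$ with secret inputs $\{1,2\}$ and public inputs $\{a,b,\#\}$.

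- In its first step, $\mathcal T$ stores the secret input $s$ and ignores the public input. It ignores all later secrets.
- It runs the recognizer for $L_s$ on the public inputs until the next $\#$. Before that $\#$, it emits a fixed letter at every step.
- Let $w$ be the word tested, and let $e=1$ if $w\in L_s$ and $e=0$ otherwise. From that $\#$ onward, it emits $y_e$ if $s=1$ and $z_e$ if $s=2$.

The system is real-time if the recognizers are. Let the ticks be the inputs with public part $\#$. Let $R_0$ relate $(1^\omega,aw\#^\omega)$ to $(2^\omega,aw\#^\omega)$ for every $w\in\{a,b\}^*$. This policy is LTL-definable. The resulting instance is positive exactly when
$$\big(y_{[w\in L_1]},\ z_{[w\in L_2]}\big)\in S\qquad\text{for all }w\in\{a,b\}^*.\tag{1}$$

**Choosing the outputs.** Each condition below on $(y_0,y_1,z_0,z_1)$ is ω-regular. If it has a solution, it therefore has an ultimately periodic one.

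If $S$ is not rectangular, choose the words so that $(y_0,z_0),(y_1,z_0),(y_0,z_1)\in S$ and $(y_1,z_1)\notin S$. Then (1) says that $L_1\cap L_2=\emptyset$. This proves part 3.

If $S$ is rectangular but not a product, choose them so that $(y_0,z_0),(y_1,z_1)\in S$ and $(y_0,z_1)\notin S$. Rectangularity forces $(y_1,z_0)\notin S$. Then (1) says that $L_1=L_2$. This proves part 2. ∎

The next theorem concerns fixed properties, with an observation at every step. Parts 2–4 show that none of the three hypotheses of Theorem 3 can be removed. The proof is in Appendix C.

**Theorem 5.**

1. Model checking $\mathsf{TSNI}$ is polynomial-time equivalent to DPDA equivalence.
2. $\mathsf{TINI}$ is undecidable for deterministic systems.
3. $\mathsf{TSNI}$ is undecidable if receptiveness is dropped.
4. The formula $\forall\pi.\forall\pi'.\ \mathsf G(l_\pi=l_{\pi'})\rightarrow\mathsf{FG}(o_\pi=o_{\pi'})$ is undecidable for deterministic systems, although eventual equality is rectangular.
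5. Noninference is undecidable for output-determined systems.

## 6 Conclusions

Stack alignment is not needed to verify observational determinism or noninterference of receptive recursive programs. For two traces and obligation guarantees, decidability depends exactly on whether the output relation is rectangular. Noninference of nondeterministic programs remains undecidable, so an incomplete method such as that of [1] is still needed there.

We have not classified guarantees beyond obligations, or relations among three or more traces. For the latter, the system $\mathcal T$ gives undecidability whenever some division of the traces into two groups yields a non-rectangular relation. We do not know whether the converse holds.

## A Proof of Lemma 2

Let $r$ bound the ranks of both monitors. Fix one of them, $M$, and put $L=\mathcal L(M)\cap D$. Write $\rho(w)$ for the rank at which $M$ settles on $w$.

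**A canonical decomposition.** Let $B_j=L$ for even $j$ and $B_j=D\setminus L$ for odd $j$. Define
$$K_0=D,\qquad E_j=K_j\cap B_j,\qquad K_{j+1}=\{w\in D\mid\text{every prefix of }w\text{ is in }\mathsf{Pre}(E_j)\}.$$
Thus $K_{j+1}$ is the closure of $E_j$ within $D$, and $E_j\subseteq K_{j+1}\subseteq K_j$. Put $U_j=\mathsf{Pre}(K_j)$. Then $U_{j+1}=\mathsf{Pre}(E_j)$, and
$$K_j=\{w\in D\mid\text{every prefix of }w\text{ is in }U_j\}.\tag{2}$$
All these sets depend only on $L$ and $D$.

We claim that $\rho(w)\ge j$ for all $w\in E_j$. This is clear for $j=0$. Let $w\in E_{j+1}$, and choose a prefix $u$ of $w$ after which the rank has settled. Since $w\in K_{j+1}$, some $w'\in E_j$ extends $u$. Ranks do not increase, so $\rho(w')\le\rho(w)$. Both words lie in $D$ and exactly one lies in $L$, so their ranks have different parities. Hence $\rho(w)\ge\rho(w')+1\ge j+1$, which proves the claim.

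It follows that $E_{r+1}$ and $K_{r+2}$ are empty. Each $w\in D$ therefore lies in $K_j\setminus K_{j+1}$ for exactly one $j\le r+1$. Such a word is not in $E_j$, and hence not in $B_j$. So it belongs to $L$ exactly when $j$ is odd:
$$L=\bigcup_{j\le r+1,\ j\text{ odd}}(K_j\setminus K_{j+1}).\tag{3}$$
By (2) and (3), the two monitors agree on $D$ if and only if they have the same languages $U_1,\dots,U_{r+1}$.

**Each $U_j$ is accepted by a DPDA.** Form the product of $M$ with a complete deterministic parity automaton for $D$, which stays in place during silent steps. Let $\delta$ be an LTL formula over control states expressing its parity condition. Let $\lambda_j$ express that the rank settles at a value of the same parity as $j$. Neither formula depends on a finite prefix of the run. Define the CTL\* formulas
$$\theta_0=\mathsf E\,\delta,\qquad\theta_{j+1}=\mathsf E\,(\delta\wedge\lambda_j\wedge\mathsf G\,\theta_j).$$

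Let $c$ be any configuration reached after reading exactly $u$, possibly followed by silent steps. We show by induction on $j$ that
$$c\models\theta_j\iff u\in U_j.$$
The product is deterministic and receptive, and has no infinite silent run. Its infinite paths from $c$ therefore correspond to the words $v\in\Sigma^\omega$. The path for $v$ satisfies $\delta$ exactly when $uv\in D$. This proves the case $j=0$.

For the inductive step, the path satisfies $\delta\wedge\lambda_j$ exactly when $uv\in B_j$. By induction, it satisfies $\mathsf G\,\theta_j$ exactly when all prefixes of $uv$ of length at least $|u|$ lie in $U_j$. Since $U_j$ is prefix-closed, this is the same as requiring all prefixes of $uv$ to lie in $U_j$. By (2), the whole conjunction holds exactly when $uv\in E_j$. Thus $c\models\theta_{j+1}$ exactly when $u\in\mathsf{Pre}(E_j)=U_{j+1}$.

By Theorem 2, the configurations satisfying $\theta_j$ form an effectively regular set. Take a deterministic finite automaton that reads the stack from the bottom, and whose last state, together with the control state, determines membership in this set. Annotate each stack cell with the state reached below it, and keep the state reached on the whole stack in the finite control. Every rule can update these annotations. The result is a DPDA that accepts $U_j$ by final state.

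We construct these DPDAs for both monitors and apply Theorem 1 to the $r+1$ pairs. ∎

## B Proof of Corollary 1

**Item 1.** $\mathsf{OD}$ and $\mathsf{TSNI}$ are rectangular specifications. For a deterministic system, noninference says that replacing the secret inputs by the dummy value leaves the output unchanged. This is equivalent to $\mathsf{TSNI}$.

**Item 2.** Build a deterministic system $\mathcal P'$ with secret input $h$ and public input $(l,o)$. As long as $\mathcal P$ has an applicable rule labeled $(h,l)/o$, the system $\mathcal P'$ follows that unique rule and emits $1$. Once there is none, it emits $0$ forever. Then $\mathcal P'$ satisfies $\mathsf{TSNI}$ exactly when the existence of a finite run of $\mathcal P$ with given inputs and outputs does not depend on the secret inputs.

Generalized noninterference implies this condition. By receptiveness, a finite run extends to a trace, and every secret sequence occurs in some trace. We may therefore exchange the secrets and take a prefix.

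Conversely, suppose the condition holds, and replace the secret inputs of a trace arbitrarily. Every prefix of the resulting word labels a run. Since $\mathcal P$ is output-determined, these runs extend one another and form a trace. So generalized noninterference holds.

**Item 3.** Modify $\mathcal P'$ to emit the probability of the rule it follows in place of $1$. There are finitely many such values. The probability of a finite output word, given the inputs, is the product of the corresponding outputs of $\mathcal P'$. Conversely, these products determine the outputs of $\mathcal P'$, by division until the first zero. Probabilistic noninterference is therefore equivalent to $\mathcal P'\models\mathsf{TSNI}$.

**Item 4.** By Nivat's theorem [13], we can write
$$R=\{(f_1(w),f_2(w))\mid w\in K\},$$
where $K\subseteq Z^*$ is regular and the morphisms $f_1,f_2$ send each letter to a letter or to the empty word. Define deterministic pushdown transducers $T_1,T_2$ over $Z\times C\times C$. On reading $(z,c_1,c_2)$, the transducer $T_j$ leaves its copy of $\widehat{\mathcal P}$ unchanged if $f_j(z)$ is empty. Otherwise it simulates the reaction to $(f_j(z),c_j)$ and emits the image of the output under $\eta$. Both transducers accept exactly when the first track belongs to $K$. They are equivalent exactly when the required property holds, and Theorem 1 applies.

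For intransitive noninterference, fix an agent whose observation is a function of the stable head. Add a probe input that emits this observation, and let $\eta$ erase all other outputs. The agent's purge function is computed by a finite transducer reading from right to left, so its graph is rational. Let $R$ relate each action sequence followed by a probe to its purge followed by a probe. ∎

## C Proof of Theorem 5

We use the system $\mathcal T$ from Section 5, with $0$ as its fixed initial output letter.

**Part 1.** Given $\mathcal P$, define two DPDAs over letters $(l,h_1,c_1,h_2,c_2,o)$. The $j$th accepts a finite word when its last track is the output of $\widehat{\mathcal P}$ on the tracks $(h_j,l,c_j)$. They have polynomial size, and are equivalent exactly when $\mathcal P\models\mathsf{TSNI}$.

Conversely, take $y_e=z_e=e^\omega$ for $e\in\{0,1\}$. Two traces of $\mathcal T$ with the same public inputs have the same outputs if they store the same secret or never finish the test. Otherwise their outputs agree exactly when the two tests agree. So $\mathcal T\models\mathsf{TSNI}$ exactly when $L_1=L_2$.

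**Part 2.** Take $y_0=z_0={\uparrow}^\omega$, $y_1=0^\omega$ and $z_1=1^\omega$. Then $\mathcal T\models\mathsf{TINI}$ exactly when $L_1\cap L_2=\emptyset$.

**Part 3.** In the system of part 2, block instead of emitting $\uparrow$. Two infinite traces with equal public inputs and different outputs exist exactly when $L_1\cap L_2\ne\emptyset$.

**Part 4.** Build a deterministic system whose first secret input sets a mode $m\in\{1,2\}$. It reads the remaining public input in rounds $w\#$. Each round starts a fresh copy of the recognizer for $L_m$ and tests whether $w\in L_m$. At the $\#$, the system emits $1$ if $m=1$ and the test succeeds. All its other outputs are $0$. It changes mode exactly when the test fails.

Suppose $L_1\cap L_2=\emptyset$, and consider two runs with equal public inputs. If they begin a round in the same mode, their outputs agree from then on. If they begin it in different modes, at least one test fails. When both fail, both runs emit $0$ and their modes remain different. When exactly one fails, their modes become equal. So the outputs differ at most once, and the formula holds.

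If instead $w\in L_1\cap L_2$, repeat the round $w\#$ forever. Runs starting in different modes never change mode, and their outputs differ in every round. So the formula fails.

**Part 5.** Let the dummy secret be $2$. Modify $\mathcal T$ so that it can emit $0$ at every step. At the $\#$ ending the test, also allow it to emit $1$ if either $s=1$ and $w\in L_1$, or $s=2$ and $w\notin L_2$. Allow no other outputs. This system is output-determined. It satisfies noninference exactly when every word of $L_1$ lies outside $L_2$. ∎
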